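\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\med}{\operatorname{med}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Imitation and Equal Payoffs in Selection Problems with Recall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players watch i.i.d.\ values arrive, and each of them may take one value, current or past. Gensbittel, Pizarro and Renault showed that every subgame-perfect equilibrium of this game pays the two players equally, and gave recursions for the lowest and the highest equilibrium payoff. We give a short, self-contained proof of their theorem. The main step is to let each player copy the probability with which the opponent waits. Adding the two resulting inequalities produces a square that must vanish, so no mixed equilibrium has to be computed. Their comparison with the game without recall then follows in a few lines, for every distribution.
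\end{abstract}

\section{Introduction}

\subsection{Context}
In the prophet problem, a decision-maker sees random values one at a time and can keep only one. Recall makes this problem trivial, because he can wait and take the maximum. With a competitor it is no longer trivial, since a value left on the market may be taken by someone else.

Gensbittel, Pizarro and Renault \cite{GPR} studied the resulting two-player game. Their main result on it (Theorems 1 and 2 of \cite{GPR}) describes the payoffs of its subgame-perfect equilibria (SPE). These payoffs lie on the diagonal, and their extremes satisfy explicit recursions. For an atomless distribution they fill a segment.

\subsection{Our paper}

\noindent{\bf A short proof of the characterization.}
Let $a$ be the best available value, and let $c$ be what a player expects if his opponent leaves with $a$. Put $g=(a+c)/2$. Suppose that both players get $d$ when both wait. Our proof consists of two observations and an induction.

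First, $2g$ is the expected value of the best pair of items of which at least one has already arrived. The family of such pairs grows with time, and this yields $d\ge g$.

Second, suppose that $a\geq c$, since otherwise waiting is strictly dominant. If the players wait with probabilities $p_1$ and $p_2$, their total payoff is at most $2g+2p_1p_2(d-g)$. By copying the waiting probability of his opponent $j$, a player gets at least $g+p_j^2(d-g)$. In equilibrium, therefore, $(p_1-p_2)^2(d-g)\le0$, and the two payoffs are equal.

\medskip
\noindent{\bf What is saved.}
The proof in \cite{GPR} starts from a recursive description of the equilibrium sets, which relies on measurable selection and is stated without proof (Lemma 4 there). It proves that $c\ge a$ implies $d\ge a$ through two further lemmas (Proposition 2, Lemmas 5 and 6), and removes the second item by a mixed dominance argument (Lemma 7). It then lists the equilibria of a $2\times2$ game in five cases, and checks monotonicity of the resulting correspondence in five more. We need no selection theorem, no reduction to a $2\times 2$ game and neither list. No result of \cite{GPR} is used.

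\medskip
\noindent{\bf Comparison of the two variants.}
As a by-product, the worst equilibrium with recall has at least the total payoff of \emph{any} pair of strategies without recall. This contains Theorem 4 of \cite{GPR}. We do not treat their other results on the game without recall.

\subsection{Related literature}

\paragraph{Selection with competition.}
The closest work is \cite{GPR}. The model, the recursions and the plan of inducting on the two best available values are theirs. So is the intermediate value argument for Theorem~\ref{thm:segment}. The pointwise inequality behind our Lemma~\ref{lem:pairs} is the one they verify by cases in their Lemma 5; we obtain it by comparing two families of pairs. Our numbering and comparisons refer to the arXiv text of August 2021. We have not seen the proofs in the journal version \cite{GPRj} or in its correction, and we know of no proof by other authors. Ezra, Feldman and Kupfer \cite{EFK} study threshold guarantees for competing agents without recall.

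\paragraph{Imitation in symmetric games.}
Copying the opponent is an old device: it is the usual proof that a symmetric zero-sum game has value zero. The quadratic form $(x-y)^{\top}A(x-y)$, which appears when two such deviations are added, is also standard. Its sign, for instance, defines the stable games of Hofbauer and Sandholm \cite{HS}. Our contribution is to notice that in the present game this device replaces the case analysis.

\subsection{Roadmap}
Section~\ref{sec:model} defines the games and Section~\ref{sec:results} states the results. All proofs are in Section~\ref{sec:proofs}.

\section{Model}\label{sec:model}

Let $X,X_1,X_2,\dots$ be i.i.d.\ with distribution $F$ on $[0,1]$. Write $X_{(n)}=X_1\vee\dots\vee X_n$, with $X_{(0)}=0$. At period $t=1,\dots,n$ an item of value $X_t$ arrives. The players still present then simultaneously pass or bid for one available item. An uncontested bidder takes his item and leaves. If both bid for the same item, a fair coin decides who takes it, and the loser stays. A player's payoff is the value of his item, or $0$ if he has none.

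Values and actions are public, and a strategy is a measurable map from histories to mixed actions. An SPE is a pair of strategies that induces a Nash equilibrium after every history.

\subsection{Description of the games}

\begin{enumerate}
\item {\bf Full recall.} In $\Gamma_n$, an item remains available until it is taken. We keep the conventions of \cite{GPR}. If both players are present at period $n$, a fair coin assigns them the two best remaining items. A player left alone acts optimally, so he gets the best remaining item at period $n$.

\item {\bf Full recall with an initial stock.} The game $\Gamma_n(a,b)$ has an additional period $0$, at which a finite nonempty stock of items with values in $[0,1]$ is available. Here $a\ge b$ are the two largest values in the stock, with $b=0$ if there is only one item. In \cite{GPR} the stock has exactly two items. Our statements hold for every stock, which makes the family of games closed under taking subgames. If both players pass at period $0$, then after the first arrival they play a game $\Gamma_{n-1}(a',b')$, where
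\[
a'=a\vee X_1,\qquad b'=\med[a,b,X_1]
\]
and $\med$ is the median.

\item {\bf No recall.} In $\Gamma_n^{NR}$, the item $X_t$ is available only at period $t$.
\end{enumerate}

Throughout, we write
\[
c_n(a,b)=\EE\big[b\vee X_{(n)}\big],\qquad g_n(a,b)=\frac{a+c_n(a,b)}{2}.
\]

\section{Results}\label{sec:results}

\subsection{Motivating example}\label{sec:example}
Take $F$ uniform, $n=2$ and $(a,b)=(2/3,0)$, so that $c_2(a,b)=2/3=a$. If both players bid for $a$, each expects $2/3$, and neither gains by deviating. Suppose instead that both pass. With one arrival left, the recursions below give the unique equilibrium payoff $g_1(a',b')$, so each player expects
\[
\EE\left[\frac{a\vee X}{2}+\frac{1+(a\wedge X)^2}{4}\right]=\frac{109}{162}>\frac23 .
\]
Waiting is thus an equilibrium as well. The two equilibria have different payoffs, but each treats the players equally.

\subsection{Description of the equilibrium payoffs}\label{sec:payoffs}
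Define
\[
L(x,y,z)=\begin{cases} z&\text{if }x<y,\\ \frac{x+y}{2}&\text{if }x\ge y,\end{cases}
\qquad
H(x,y,z)=\begin{cases} z&\text{if }x\le y\vee z,\\ \frac{x+y}{2}&\text{if }x>y\vee z.\end{cases}
\]
Put $l_0(a,b)=h_0(a,b)=(a+b)/2$ and, for $n\ge1$,
\begin{align*}
l_n(a,b)&=L\big(a,c_n(a,b),d_n^-(a,b)\big), & d_n^-(a,b)&=\EE\big[l_{n-1}(a',b')\big],\\
h_n(a,b)&=H\big(a,c_n(a,b),d_n^+(a,b)\big), & d_n^+(a,b)&=\EE\big[h_{n-1}(a',b')\big].
\end{align*}
By induction, all these functions are Borel.

\begin{thm}[{\cite[Theorem 1]{GPR}}]\label{thm:main}
Let $F$ be any distribution on $[0,1]$, let $n\ge0$ and let $0\le b\le a\le1$. Every SPE of $\Gamma_n(a,b)$ gives the two players the same payoff. The smallest such payoff is $l_n(a,b)$ and the largest is $h_n(a,b)$.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{GPR}}]\label{thm:segment}
Let $n\ge1$. The SPE payoffs of $\Gamma_n$ lie in the segment $\{(u,u): l_n(0,0)\le u\le h_n(0,0)\}$ and include its endpoints. If $F$ is continuous, they fill this segment.
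\end{thm}

\begin{remark}
Our $L$ is the one used in the proof in \cite{GPR}. The statement printed there puts the boundary $x=y$ in the other branch. That is a slip: in Section~\ref{sec:example} it would give the minimum $109/162$, although $2/3$ is an SPE payoff. For continuous $F$ the boundary has probability zero at periods $1,\dots,n-1$ of $\Gamma_n$, so both conventions give the same segment in Theorem~\ref{thm:segment}.
\end{remark}

\subsection{Comparison of the two model variants}\label{sec:comparison}

\begin{thm}\label{thm:compare}
Let $F$ be any distribution on $[0,1]$. If $(u,u)$ is an SPE payoff of $\Gamma_n$ and $(v_1,v_2)$ is the payoff of any pair of strategies in $\Gamma_n^{NR}$, then $2u\ge v_1+v_2$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:payoffs}}
Fix $n\ge1$ and a stock, and write $c=c_n(a,b)$ and $g=g_n(a,b)$.

\begin{lemma}\label{lem:pairs}
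We have $g\le\EE[g_{n-1}(a',b')]$. Moreover, if at least one player bids at period $0$, the two expected payoffs add up to at most $2g$.
\end{lemma}

\begin{proof}
For $t=0,1$, let $S_t$ be the largest total value of two distinct items of the game, at least one of which has arrived by period $t$. Then
\[
S_0=a+(b\vee X_1\vee\dots\vee X_n),\qquad S_1=a'+(b'\vee X_2\vee\dots\vee X_n),
\]
so $\EE S_0=2g$ and, by independence, $\EE S_1=2\,\EE[g_{n-1}(a',b')]$. Every pair allowed in $S_0$ is allowed in $S_1$, hence $S_0\le S_1$. If someone bids at period $0$, an item of the stock is taken, so the players collect at most $S_0$.
\end{proof}

Call the first item of value $a$ the \emph{top item}. Let $G(d)$ be the one-shot game played at period $0$ when a double pass is worth $d$ to each player. We need only the following payoffs of the row player.
\[
\begin{array}{c|ccc}
 & \text{top item} & \text{another item} & \text{pass}\\ \hline
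\text{top item} & g & a & a\\
\text{pass} & c & \EE[a\vee X_{(n)}]\ge c & d
\end{array}
\]
For $d\ge g$, the inequality $a>d$ implies $a>c$. Hence
\begin{equation}\label{eq:LH}
L(a,c,d)=\begin{cases} d&\text{if }a<c,\\ g&\text{if }a\ge c,\end{cases}
\qquad
H(a,c,d)=\begin{cases} d&\text{if }a\le d,\\ g&\text{if }a>d.\end{cases}
\end{equation}
In particular, on $d\ge g$ both functions are nondecreasing in $d$ and at least $g$.

\begin{lemma}\label{lem:stage}
If $d\ge g$, every mixed Nash equilibrium of $G(d)$ gives both players the same payoff $u$, and $L(a,c,d)\le u\le H(a,c,d)$.
\end{lemma}

\begin{proof}
Suppose first that $a<c$. Then $a<g\le d$, so passing pays more than $a$ against every action. With probability at least $1/2$, a bid wins an item worth at most $a$. Otherwise it loses the toss, which leaves the bidder exactly where passing would have left him. Passing is therefore strictly dominant, and both players get $d=L(a,c,d)=H(a,c,d)$.

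Now suppose that $a\ge c$, so that $a\ge g$. Consider an equilibrium with payoffs $u_1,u_2$, in which the players pass with probabilities $p_1,p_2$. Against his opponent $j$, player $i$ gets at least
\[
B_j=(1-p_j)g+p_ja \ \text{ by bidding for the top item,}\qquad
P_j=(1-p_j)c+p_jd \ \text{ by passing.}
\]
He can pass with probability $p_j$ and bid for the top item otherwise. Since $a+c=2g$, this gives
\begin{equation}\label{eq:copy}
u_i\ \ge\ (1-p_j)B_j+p_jP_j\ =\ g+p_j^2(d-g).
\end{equation}
On the other hand, Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:total}
u_1+u_2\ \le\ 2g+2p_1p_2(d-g).
\end{equation}
Adding \eqref{eq:copy} for $i=1,2$ and comparing with \eqref{eq:total}, we find $(p_1-p_2)^2(d-g)\le0$. So $d=g$ or $p_1=p_2$, and \eqref{eq:copy} is an equality for both players. Thus $u_1=u_2\in[g,d]$.

By \eqref{eq:LH}, it only remains to show that this common payoff is $g$ when $a>d$. In that case $g>c$ as well, so $B_j>P_j$. Since $u_i\ge B_j$, equality in \eqref{eq:copy} forces $p_j=0$, and then $u_i=g$.
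\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define two pure Borel strategies. Suppose that both players are present, $k\ge1$ arrivals remain, and the two best available values are $x\ge y$. The strategy $\sigma^-$ bids for the top item if $x\ge c_k(x,y)$, and $\sigma^+$ does so if $x>d_k^+(x,y)$. Otherwise they pass. We show by induction on $n$ that, for every stock:
\begin{enumerate}
\item[(i)] $l_n(a,b)\ge g_n(a,b)$;
\item[(ii)] every SPE has a payoff $(u,u)$ with $l_n(a,b)\le u\le h_n(a,b)$;
\item[(iii)] $(\sigma^-,\sigma^-)$ and $(\sigma^+,\sigma^+)$ are SPE, paying each player $l_n(a,b)$ and $h_n(a,b)$ respectively.
\end{enumerate}
For $n=0$ both players get $(a+b)/2$, and all three claims hold. Let $n\ge1$ and write $d^\pm=d_n^\pm(a,b)$. Lemma~\ref{lem:pairs} and the induction hypothesis give $g\le d^-\le d^+$. Claim (i) then follows from \eqref{eq:LH}.

For (ii), fix an SPE. After a double pass and any value of $X_1$, it induces an SPE of $\Gamma_{n-1}(a',b')$. By induction, a double pass is therefore worth the same amount $d\in[d^-,d^+]$ to both players. Their actions at period $0$ form a Nash equilibrium of $G(d)$. By Lemma~\ref{lem:stage} they get the same payoff $u$, and by monotonicity
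\[
l_n(a,b)=L(a,c,d^-)\le L(a,c,d)\le u\le H(a,c,d)\le H(a,c,d^+)=h_n(a,b).
\]

For (iii), the profile $(\sigma^\pm,\sigma^\pm)$ is by induction an SPE after a double pass, worth $d^\pm$ to each player. So it suffices to check its first move in $G(d^\pm)$. If it prescribes bidding, then $a\ge c$. Each player gets $g$, while a deviation yields $c\le g$, or another item worth at most $b\le c$. If it prescribes passing, then $a\le d^\pm$; for $\sigma^-$ this is because $a<c$ gives $a<g\le d^-$. Each player gets $d^\pm$, while a deviation yields at most $a$. By \eqref{eq:LH}, the resulting payoffs are $l_n(a,b)$ for $\sigma^-$ and $h_n(a,b)$ for $\sigma^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segment}]
We may assume that $\EE X>0$, since otherwise every payoff is $0$. Then $c_n(0,0)>0$, so
\[
l_n(0,0)=\EE[l_{n-1}(X,0)],\qquad h_n(0,0)=\EE[h_{n-1}(X,0)].
\]
Once $X_1$ is drawn, $\Gamma_n$ is the game $\Gamma_{n-1}(X_1,0)$ with a one-item stock. By (ii) and (iii) above, its SPE payoffs lie in the stated segment and include both endpoints.

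For $s\in[0,1]$, let both players follow $\sigma^-$ if $X_1\le s$ and $\sigma^+$ otherwise. This is an SPE, and it pays each of them
\[
\EE\big[l_{n-1}(X,0)\mathbf 1_{\{X\le s\}}+h_{n-1}(X,0)\mathbf 1_{\{X>s\}}\big].
\]
If $F$ is continuous, this expression is continuous in $s$. It equals $h_n(0,0)$ at $s=0$ and $l_n(0,0)$ at $s=1$, so it takes every value in between.
\end{proof}

\subsection{Proof for Section~\ref{sec:comparison}}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $m_n=\EE X_{(n)}$. Let $s_n$ be the supremum of the total payoff over all pairs of strategies in $\Gamma_n^{NR}$, with $s_0=0$. No player expects more than $m_n$, and the first item is either taken or lost. Hence, for $n\geq1$,
\[
s_n\le2m_n,\qquad s_n\le\EE\big[(X_1+m_{n-1})\vee s_{n-1}\big].
\]
By Theorem~\ref{thm:segment}, it suffices to show that $2l_n(a,b)\ge s_n$ for all $a\ge b$. We use induction on $n$, the case $n=0$ being clear.

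If $a\ge c$, then $2l_n(a,b)=a+c\ge2c\ge2m_n\ge s_n$. If $a<c$, then $2l_n(a,b)=\EE[2l_{n-1}(a',b')]$. The integrand is at least $s_{n-1}$ by induction. By (i), it is also at least $2g_{n-1}(a',b')\ge X_1+m_{n-1}$. Its expectation is therefore at least $s_n$.
\end{proof}

\end{document}
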